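\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\lap}{\lessapprox}
\newcommand{\gap}{\gtrapprox}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator*{\osc}{osc}

\title{Stabilization by strong chemotaxis in a planar parabolic--elliptic chemotaxis--consumption model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
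\noindent\textbf{Abstract.} We study the system
\begin{align*}
 n_t&=\Delta n-\nabla\cdot(n\nabla c),\\
 0&=\Delta c-nc
\end{align*}
in an arbitrary smoothly bounded domain $\Om\subset\mathbb R^2$, with no flux of $n$ through the boundary and with the oxygen supply
\[
 \partial_\nu c=(\gamma-c)g .
\]
Its nonconstant steady state is known to attract all solutions if $\gamma$ is small. We prove that it also does so if $\gamma$, or equivalently the chemotactic sensitivity, is \emph{large}: for every $\Om$, every $g>0$ and every bacterial mass, all solutions converge exponentially once $\gamma$ exceeds a threshold. The limit is concentrated in a boundary layer of width $1/\gamma$.
\end{abstract}

\section{Introduction}

\textbf{Chemotaxis--consumption models with oxygen supply.}
Aerobic bacteria swim up the gradients of the oxygen they consume. If the motion of the surrounding water is neglected, the prototypical form of the model of \cite{tuval} for their density $n$ and the oxygen concentration $c$ is
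\begin{equation}\label{pp}
 n_t=\Delta n-\nabla\cdot(n\nabla c),\qquad c_t=\Delta c-nc .
\end{equation}
In an insulated container the oxygen runs out and the population spreads evenly. We refer to \cite{TW}, to the survey \cite{LW}, and to \cite{SWY} for recent work on classical solvability in all dimensions.

A lasting structure needs a supply. Following \cite{Br}, Braukhoff and Lankeit \cite{BL} let oxygen enter according to Henry's law, $\partial_\nu c=(\gamma-c)g$, where $\gamma$ is the saturation concentration and $g$ the permeability of the interface. They proved that for every mass $m>0$ there is exactly one steady state $(n_\infty,c_\infty)$ with $\io n_\infty=m$. It is positive and nonconstant, and $n_\infty=\alpha\e^{c_\infty}$ for some $\alpha>0$.

Fuest, Lankeit and Mizukami \cite{FLM} asked whether this state describes the long-term behaviour. They considered the limit of fast oxygen diffusion,
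\begin{equation}\label{sys}
 \begin{cases}
  n_t=\Delta n-\nabla\cdot(n\nabla c)&\text{in }\Om\times(0,\infty),\\
  0=\Delta c-nc&\text{in }\Om\times(0,\infty),\\
  \partial_\nu n=n\partial_\nu c,\quad \partial_\nu c=(\gamma-c)g&\text{on }\partial\Om\times(0,\infty),\\
  n(\cdot,0)=n_0&\text{in }\Om,
 \end{cases}
\end{equation}
and showed that every positive $n_0\in C^0(\Ombar)$ gives rise to a unique global bounded classical solution.\\

\textbf{Long-term behaviour and the role of smallness.}
By \cite[Theorem 1.2]{FLM}, solutions of \eqref{sys} converge to $(n_\infty,c_\infty)$ if $\gamma$ is small, or if $m$ and $g$ are small in dependence on $\gamma$. The related convergence results in the literature known to us are perturbative as well. Local stability for \eqref{pp} was proved in \cite{HW} (one dimension, Dirichlet data) and in \cite{LL} (Dirichlet or Robin data). Radial solutions of small mass under Dirichlet data are treated in \cite{YA}, and variants with logistic growth in \cite{KL,Kn}. Steady states with a boundary layer were described in \cite{LWY} for Dirichlet data, and steady states with prescribed inflow in \cite{HK}.

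The parameter $\gamma$ measures the strength of taxis against diffusion. For small $\gamma$ the first equation of \eqref{sys} is close to the heat equation, and $n_\infty$ is almost constant. The pronounced accumulation at the air--water interface, which motivated the boundary condition, belongs to the opposite regime.\\

\textbf{Main results.}
We determine the long-term behaviour in that regime, for all planar domains and all initial data. We assume throughout that
\begin{equation}\label{cond}
 \Om\subset\mathbb R^2\text{ is a bounded domain with smooth boundary},\qquad 0<g\in C^{1+\beta}(\partial\Om),\qquad m>0, \tag{H}
\end{equation}
with some $\beta\in(0,1)$.

\begin{thm}\label{th:main}
Assume \eqref{cond}. There is $\gamma_1=\gamma_1(\Om,g,m)$ with the following property. If $\gamma\ge\gamma_1$ and if $n_0\in C^0(\Ombar)$ is positive with $\io n_0=m$, then there are $C,\lambda>0$ such that the solution of \eqref{sys} satisfies
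\[
 \|n(\cdot,t)-n_\infty\|_{L^\infty(\Om)}+\|c(\cdot,t)-c_\infty\|_{C^2(\Ombar)}\le C\e^{-\lambda t}\qquad\text{for all }t\ge1 .
\]
\end{thm}

The common limit of these solutions is far from homogeneous. Let $d$ denote the distance to $\partial\Om$, and let $\bar g\coloneqq\ib g$.

\begin{prop}\label{pr:shape}
Assume \eqref{cond}. There is $C>0$ such that for all large $\gamma$
\[
 \frac{1}{C}\,\frac{\gamma}{(1+\gamma d)^2}\le n_\infty\le C\,\frac{\gamma}{(1+\gamma d)^2}\qquad\text{in }\Om .
\]
As $\gamma\to\infty$, we have $c_\infty/\gamma\to\bar g/(\bar g+m)$ uniformly, and $\io\xi n_\infty\to\frac m{\bar g}\ib\xi g$ for every $\xi\in C^0(\Ombar)$.
\end{prop}

Thus a strongly chemotactic population settles at the interface, whatever its initial distribution, and spreads along it in proportion to the permeability.

\begin{remark}
(i) If the taxis term carries a coefficient $\chi>0$, then $(n,\chi c)$ solves \eqref{sys} with $\chi\gamma$ in place of $\gamma$. For fixed $\gamma$, Theorem~\ref{th:main} therefore gives global convergence for all large $\chi$.

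(ii) Together with \cite[Theorem 1.2]{FLM}, the theorem shows that for given $\Om$, $g$ and $m$ convergence can fail only for $\gamma$ in a compact subinterval of $(0,\infty)$. We make no claim about this intermediate range, about higher dimensions, or about \eqref{pp}. The dimension enters mainly through Lemma~\ref{lem:c} and Lemma~\ref{lem:BW}.
\end{remark}

\paragraph{Plan of the paper.}
For large $\gamma$ the relative variation of $c$ is expected to be small. Then \eqref{sys} resembles the Debye system of electrodiffusion, which dissipates a free energy \cite{BHN}. This resemblance cannot be used as a regular perturbation, because the corresponding Debye system has total charge of order $\gamma$ and a boundary layer of width $1/\gamma$.

Section~\ref{sec:pre} describes the steady state and gives bounds which all solutions obey from time $t=2$ on. In Section~\ref{sec:Phi} we introduce a free energy $\Phi$ in which the entropy is weighted with the oxygen concentration. It satisfies $\frac{\mathrm d}{\mathrm dt}\Phi\le-D+\sqrt{D\cR}$, where $D$ is a Fisher information and $\cR$ is a remainder.

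The core of the paper is Section~\ref{sec:static}. It compares $\cR$ with $D$ at a fixed time, without assuming that the solution is near equilibrium. The main obstacle is that $D$ carries no information where bacteria are absent. Lemma~\ref{lem:vac} excludes such a vacuum near the boundary unless $D$ is very large. Its proof combines a touching argument with the logarithmic inequality of Brezis and Wainger \cite{BW}, which is recalled in Appendix~\ref{sec:app}. In Section~\ref{sec:proof} we conclude that $\Phi$ is a Lyapunov functional for $t\geq2$ and prove Theorem~\ref{th:main}.

\section{The steady state and a priori estimates}\label{sec:pre}

From now on \eqref{cond} is in force, and $\gamma$ is larger than a threshold that depends only on $\Om,g,m$ and on the auxiliary exponents chosen below. We write $A\ls B$ if $A\le CB$ with $C=C(\Om,g,m)$, and $A\asymp B$ if $A\ls B\ls A$. We write
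\[
 A\lap B\qquad\text{if for every $\delta>0$ we have }A\le C(\delta,\Om,g,m)\,\gamma^\delta B .
\]
No constant depends on $n_0$ unless we say so. The norm of $L^p(\Om)$ is $\|\cdot\|_p$. Near $\partial\Om$ we use normal coordinates $(\pi(x),d(x))$, where $\pi(x)$ is the nearest boundary point. We put
\[
 \rho\coloneqq d+\frac1\gamma,\qquad K\coloneqq\frac{\gamma\bar g}{\bar g+m},\qquad If(x)\coloneqq\io\frac{|f(y)|}{|x-y|}\,\mathrm dy .
\]
Note that $K\asymp\gamma-K\asymp\gamma$. Integration along the level curves of $d$ gives
\begin{equation}\label{Irho}
 \|I\rho^{-a}\|_\infty\ls\gamma^{a-1}\log\gamma\qquad\text{for }a\in[\tfrac32,2].
\end{equation}

We need two classical bounds for Green functions in smooth planar domains. The Dirichlet Green function of $-\Delta$ satisfies (see \cite{CZ})
\begin{equation}\label{GD}
 0\le\cG_D(x,y)\ls\log\Big(1+\frac{d(x)d(y)}{|x-y|^2}\Big).
\end{equation}
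The Green function for the condition $\partial_\nu u+gu=0$ satisfies $0\le\cG_R\ls1+|\log|x-y||$ and $|\nabla_x\cG_R|\ls|x-y|^{-1}$; this follows by integrating the Gaussian bounds for the heat kernel in time. Adding a potential $V\ge0$ only decreases the Green function. Hence, if $(-\Delta+V)u=f$ in $\Om$ and $\partial_\nu u+gu=0$ on $\partial\Om$, then
\begin{equation}\label{GR}
 |u(x)|\ls\io\big(1+|\log|x-y||\big)|f(y)|\,\mathrm dy\ls If(x),\qquad|\nabla u|\ls If+I(Vu).
\end{equation}

\subsection{Estimates for $c$}

We begin with properties of the oxygen equation that hold for any density of mass $m$.

\begin{lemma}\label{lem:c}
Let $n\in C^1(\Ombar)$ be positive with $\io n=m$, and let $c$ solve $\Delta c=nc$ with $\partial_\nu c=(\gamma-c)g$. Then $0<c<\gamma$, $|\nabla c|\ls I(nc)$, and
\begin{equation}\label{pin}
 \ib gc+\io nc=\gamma\bar g,\qquad\text{so that}\qquad\min c\le K\le\max c .
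\end{equation}
Moreover, with $C=C(\Om,g,m)$,
\begin{equation}\label{clow}
 c\ge\gamma\exp\Big(-C\sqrt{\log(2+\|n\|_2)}\Big).
\end{equation}
\end{lemma}
\begin{proof}
The bounds $0<c<\gamma$ are in \cite[Lemma 2.1]{FLM}. The gradient estimate is \eqref{GR} for $u=\gamma-c$ and $V=0$, and \eqref{pin} follows by integration.

The function $v=\log(\gamma/c)>0$ satisfies $-\Delta v=n-|\nabla v|^2$ and $\partial_\nu v=-g(\e^v-1)\le0$. Integrating, we find $\io|\nabla v|^2+\ib g(\e^v-1)=m$. So $\|v\|_{W^{1,2}(\Om)}\ls1$, and $\|v\|_p\ls\sqrt p$ for all $p\ge2$ by Trudinger's inequality. Comparison with the Neumann heat flow gives, for $\tau\in(0,1)$,
\[
 v\le\e^{\tau\Delta}v+\int_0^\tau\e^{\sigma\Delta}n\,\mathrm d\sigma\ls\tau^{-1/p}\sqrt p+\tau^{1/2}\|n\|_2 .
\]
Choose $\tau=(2+\|n\|_2)^{-2}$ and $p=2+\log(1/\tau)$.
\end{proof}

\subsection{The steady state. Proof of Proposition~\ref{pr:shape}}

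Define $k>0$ by $\alpha k\e^k=1$, and put $\varphi\coloneqq c_\infty-k$ and $q_\infty\coloneqq n_\infty c_\infty$. Then
\begin{equation}\label{steady}
 n_\infty=\frac{\e^\varphi}{k},\qquad\Delta c_\infty=q_\infty=\frac{c_\infty}{k}\,\e^{c_\infty-k}.
\end{equation}
The next lemma says that $\varphi$ has the logarithmic profile of a Gouy--Chapman layer.

\begin{lemma}\label{lem:steady}
We have $|k-K|\ls\log\gamma$ and $|\varphi+2\log\rho|\ls1$. Furthermore,
\[
 c_\infty\asymp\gamma,\qquad q_\infty\asymp\gamma n_\infty\asymp\rho^{-2},\qquad|\nabla c_\infty|\ls\frac{\log\gamma}\rho\quad\text{in }\Om,\qquad\partial_\nu c_\infty\asymp\gamma\quad\text{on }\partial\Om .
\]
\end{lemma}
\begin{proof}
Let $-\Delta\tau=1$ in $\Om$ and $\tau=0$ on $\partial\Om$. Then $\tau\asymp d$ and $|\nabla\tau|^2+\tau\asymp1$. For $0<a\le\gamma$, the function $\psi_a=-2\log(\tau+a/\gamma)$ satisfies
\[
 \Delta\psi_a=2\Big(|\nabla\tau|^2+\tau+\frac a\gamma\Big)\e^{\psi_a}\asymp\e^{\psi_a}\quad\text{in }\Om,\qquad\partial_\nu\psi_a\asymp\frac\gamma a\quad\text{on }\partial\Om .
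\]
The problem \eqref{steady} with its Robin condition obeys the comparison principle among positive functions.

If $a$ is a small and $b$ a large constant, then $k+\psi_a+b$ is at least $k$ and is a supersolution. Hence $\varphi\le-2\log\rho+C$, and \eqref{pin} gives $k\ge K-C\log\gamma$.

Next let $k'=\min\{k,\frac{K+\gamma}2\}$ and $\underline c=k'+\psi_a-b$, now with large constants $a$ and $b$. For large $\gamma$ we have $0<\underline c\le2k$ and $\gamma-\underline c\ge\frac14(\gamma-K)$. Therefore
\[
 \frac{\underline c}{k}\,\e^{\underline c-k}\le2\e^{-b}\e^{\psi_a}\le\Delta\underline c\qquad\text{and}\qquad\partial_\nu\underline c\le(\gamma-\underline c)g .
\]
So $c_\infty\ge k'-2\log\rho-C$. By \eqref{pin}, $k'\le K+C$, which forces $k'=k$.

This proves everything except the gradient bound. For $d\le1/\gamma$ it follows from $|\nabla c_\infty|\ls Iq_\infty$ and \eqref{Irho}. For $d\ge1/\gamma$ it follows from the interior gradient estimate, since $\osc c_\infty\ls\log\gamma$ and $|\Delta c_\infty|\ls d^{-2}$.
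\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:shape}]
Only the last assertion remains. By density we may assume that $\xi\in C^2(\Ombar)$ and $\partial_\nu\xi=0$. Then
\[
 \io\xi q_\infty=\io(c_\infty-K)\Delta\xi+\ib\xi g(\gamma-c_\infty)=(\gamma-K)\ib\xi g+O(\log\gamma).
\]
Divide by $K$, and use that $c_\infty/K\to1$ uniformly and $(\gamma-K)/K=m/\bar g$.
\end{proof}

\subsection{Estimates for $n$}

Let $(n,c)$ be a solution of \eqref{sys} with mass $m$. By \cite[Lemmata 2.9, 2.10, 2.13 and 2.17]{FLM}, $n$ is positive and uniformly H\"older continuous on $\Ombar\times[1,\infty)$, and locally for $t>0$ it belongs to $C^{1+\beta',(1+\beta')/2}$ for some $\beta'>0$. By \eqref{GR}, $c$ and $\nabla c$ inherit this regularity in time. The Schauder theory for oblique problems \cite[Chapter IV]{LSU} then gives $n\in C^{2,1}(\Ombar\times(0,\infty))$, which justifies the differentiations below.

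After a fixed time, all solutions satisfy the same bounds, and the first two are almost those of the steady state.

\begin{lemma}\label{lem:abs}
For all $t\ge2$,
\begin{equation}\label{abs}
 n\lap\gamma,\qquad c\gap\gamma,\qquad\|\nabla c\|_\infty+\|n\|_{C^{1/2}(\Ombar)}\ls\gamma^4 .
\end{equation}
\end{lemma}
\begin{proof}
Let $p\ge2$. Positive constants $C_p$ and $c_p$ may depend on $p$. As in \cite{FLM},
\[
 \frac{\mathrm d}{\mathrm dt}\io n^p=-\frac{4(p-1)}p\io|\nabla n^{p/2}|^2-(p-1)\io n^{p+1}c+(p-1)\ib n^p(\gamma-c)g .
\]
By the trace inequality $\ib f^2\ls\|f\|_2\|\nabla f\|_2+\|f\|_2^2$, the first and the last term add up to at most $C_p\gamma^2\io n^p$. Put $y=\|n\|_p\gtrsim1$. By \eqref{clow}, $c\ge c_p\gamma y^{-1/p}$. Hence
\[
 y'\le C_p\gamma^2y-c_p\gamma y^{2-1/p}.
\]
This is a linear inequality for $y^{-(1-1/p)}$. Whatever the initial value, it yields
\begin{equation}\label{Lp}
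 \|n(\cdot,t)\|_p\le C_p\gamma^{p/(p-1)}\qquad\text{for }t\ge1 .
\end{equation}
Thus $c\gap\gamma$ by \eqref{clow}, and $\|\nabla c\|_\infty\ls\gamma\|n\|_3\ls\gamma^{5/2}$.

With the Neumann heat kernel $H_\sigma$, the first equation and its boundary condition give
\[
 n(x,t)=\io H_1(x,y)n(y,t-1)\,\mathrm dy+\int_0^1\io\nabla_yH_\sigma(x,y)\cdot(n\nabla c)(y,t-\sigma)\,\mathrm dy\,\mathrm d\sigma .
\]
By the Gaussian bounds for $\nabla_yH_\sigma$ and $\nabla_x\nabla_yH_\sigma$, the inner integral has $C^{1/2}$-norm $\ls\sigma^{-7/8}\|n\nabla c\|_8$. So $\|n\|_{C^{1/2}(\Ombar)}\ls\gamma^4$ for $t\ge2$. Finally, $\|n\|_\infty\le C_p\|n\|_p^{p/(p+4)}\|n\|_{C^{1/2}(\Ombar)}^{4/(p+4)}$, and $p$ in \eqref{Lp} is arbitrary.
\end{proof}

\section{A weighted free energy}\label{sec:Phi}

For a positive density $n$ of mass $m$ and the corresponding $c$, we use the abbreviations
\[
 q\coloneqq nc,\qquad w\coloneqq c-c_\infty,\qquad h\coloneqq\frac n{n_\infty},\qquad z\coloneqq\log h,\qquad\mu\coloneqq z-w .
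\]
The flux is then $\nabla n-n\nabla c=n\nabla\mu$, and
\begin{equation}\label{weq}
 \Delta w=q-q_\infty=c\,(n-n_\infty)+n_\infty w=q_\infty(h-1)+nw,\qquad\partial_\nu w+gw=0 .
\end{equation}
With $\eta(\xi)\coloneqq\xi(\log(k\xi)-1)$ we define
\[
 \Phi[n]\coloneqq\io c\,\big(\eta(n)-\eta(n_\infty)\big)-\frac\gamma2\io nc-\frac12\io n\varphi^2 .
\]
The second term plays the role of the electrostatic energy in the Debye system. The weight $c$ in the first term matches the factor $c$ in the variation of the second, and the last term makes $n_\infty$ a critical point.

Let $Y$ solve
\[
 (-\Delta+n)Y=\eta(n)-\eta(n_\infty)\quad\text{in }\Om,\qquad\partial_\nu Y+gY=0\quad\text{on }\partial\Om,
\]
and put
\[
 F\coloneqq z\nabla c+\varphi\nabla w-\nabla(cY),\qquad D\coloneqq\io q|\nabla\mu|^2,\qquad\cR\coloneqq\io\frac nc|F|^2 .
\]

\begin{lemma}\label{lem:Phi}
The first variation of $\Phi$ is $\Psi[n]=c\log(kn)-\frac12c^2-\frac12\varphi^2-cY$, and $\nabla\Psi[n]=c\nabla\mu+F$. Along solutions of \eqref{sys},
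\begin{equation}\label{dPhi}
 \frac{\mathrm d}{\mathrm dt}\Phi\le-D+\sqrt{D\cR}.
\end{equation}
\end{lemma}
\begin{proof}
A variation $\dot n$ of $n$ produces a variation $\dot c$ with $(-\Delta+n)\dot c=-c\dot n$ and $\partial_\nu\dot c+g\dot c=0$. The functions $Y$ and $\gamma-c$ satisfy the same boundary condition, and $(-\Delta+n)(\gamma-c)=\gamma n$. Green's identity therefore gives
\[
 \io\dot c\,\big(\eta(n)-\eta(n_\infty)\big)=-\io cY\dot n,\qquad\gamma\io(n\dot c+c\dot n)=\io c^2\dot n .
\]
Since $\eta'(n)=\log(kn)$, this is the formula for $\Psi$. By \eqref{steady}, $\log(kn)=\varphi+z$. Hence
\[
 \nabla\Psi=c\nabla\mu+(\varphi+z)\nabla c-\varphi\nabla c_\infty-\nabla(cY)=c\nabla\mu+F .
\]
Finally, $\frac{\mathrm d}{\mathrm dt}\Phi=-\io n\nabla\mu\cdot\nabla\Psi=-D-\io n\nabla\mu\cdot F$, and the Cauchy--Schwarz inequality yields \eqref{dPhi}.
\end{proof}

\section{Estimates in terms of the dissipation}\label{sec:static}

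In this section we fix a time $t\ge2$ and suppress it. We use only the elliptic equation, the mass constraint and \eqref{abs}. Note that Lemmata~\ref{lem:steady} and~\ref{lem:abs} imply
\begin{equation}\label{hup}
 q\ls q_\infty h\lap q\lap\gamma^2,\qquad h\ls\gamma^3\quad\text{in }\Om,\qquad h\lap1\quad\text{on }\{d\le1/\gamma\}.
\end{equation}

\subsection{Upper bounds for the consumption}

Up to a part controlled by $D$, the consumption $q$ obeys a bound of Keller--Osserman type.

\begin{lemma}\label{lem:split}
There is a splitting $q=q'+q''$ into nonnegative functions such that
\[
 \io(q'')^2\ls D\qquad\text{and}\qquad\int_{B(y,d(y)/2)}(q')^2\ls d(y)^{-2}\quad\text{for all }y\in\Om .
\]
\end{lemma}
\begin{proof}
Let $\xi\in C_c^\infty(\Om)$. We expand $|\nabla\mu|^2=|\nabla n/n-\nabla c|^2$ and integrate the mixed term by parts, using $\Delta c=q$:
\[
 \io\xi^4q|\nabla\mu|^2=\io\xi^4\Big(\frac cn|\nabla n|^2+q|\nabla c|^2+2n|\nabla c|^2+2q^2\Big)+8\io\xi^3q\nabla\xi\cdot\nabla c .
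\]
By Young's inequality, $8|\xi^3q\nabla\xi\cdot\nabla c|\le\xi^4q|\nabla c|^2+\xi^4q^2+64|\nabla\xi|^4$. Thus
\[
 \io\xi^4q^2\le\io\xi^4q|\nabla\mu|^2+64\io|\nabla\xi|^4 .
\]
Decompose $\Om$ into Whitney squares $Q_i$ of side $r_i\asymp d|_{Q_i}$, whose slight enlargements lie in $\Om$ and have bounded overlap. We obtain $\int_{Q_i}q^2\ls D_i+r_i^{-2}$ with $\sum_iD_i\ls D$. Let $q''=q$ on the squares with $D_i\ge r_i^{-2}$, and let $q'=q$ on all other squares.
\end{proof}

We shall use the splitting in three ways.

\begin{lemma}\label{lem:pot}
For $\sigma\in[1/\gamma,1]$, $\theta\in(0,\frac18]$ and $x\in\Om$,
\begin{align}
 \|Iq\|_\infty&\lap\gamma+D^{1/2},\label{Iq}\\
 \int_{\{d\ge\sigma\}}\rho^{2-2\theta}q^2&\ls D+\sigma^{-1-2\theta},\label{far}\\
 \int_{\{d\ge\sigma\}}\cG_D(x,y)q(y)\,\mathrm dy&\ls1+\log\Big(1+\frac{d(x)}\sigma\Big)+d(x)\log^{1/2}\Big(2+\frac1{d(x)}\Big)D^{1/2}.\label{Dir}
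\end{align}
\end{lemma}
\begin{proof}
Summation over the Whitney squares gives \eqref{far}. For the other two estimates let $B=B(x,d(x)/2)$. Outside $B$ we have $|x-y|\asymp|x-y|+d(x)+d(y)$, and the right-hand side is comparable to a constant on each Whitney square. In integrals over $\Om\setminus B$ against such kernels, $q'$ may therefore be replaced by $Cd^{-2}$.

For \eqref{Iq}, the set where $|x-y|\le1/\gamma$ or $d(y)\le1/\gamma$ contributes $\lap\gamma$, because $q\lap\gamma^2$. On the remaining set, $q''$ contributes $\ls(D\log\gamma)^{1/2}$. The part of $q'$ in $B$ contributes $\ls\gamma\log^{1/2}\gamma$, and the part outside $B$ contributes $\ls\|I\rho^{-2}\|_\infty\ls\gamma\log\gamma$.

For \eqref{Dir}, the bound \eqref{GD} gives $\|\cG_D(x,\cdot)\|_2\ls d(x)\log^{1/2}(2+1/d(x))$ and $\|\cG_D(x,\cdot)\|_{L^2(B)}\ls d(x)$. This takes care of $q''$ and of the part of $q'$ in $B$. Outside $B$ we have $\cG_D\ls d(x)d(y)/(|x-y|+d(x)+d(y))^2$. Integrating along the level curves of $d$, we bound the rest by a multiple of
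\[
 1+\int_{\sigma/C}^\infty\frac{d(x)}{r\,(r+d(x))}\,\mathrm dr\ls1+\log\Big(1+\frac{d(x)}\sigma\Big).\qedhere
\]
\end{proof}

\subsection{Absence of vacuum near the boundary}

The next lemma is the decisive step. At a minimum of $w$ the density cannot be small. Near such a point $D$ controls $\mu$, so the lower bound for the density spreads. By tilting $w$ we can steer the minimum close to any prescribed boundary point.

\begin{lemma}\label{lem:vac}
There is $\kappa=\kappa(\Om,g,m)>0$ such that the following holds for every $\eps\in(0,\frac1{100}]$ and all $\gamma\ge\gamma(\eps,\Om,g,m)$. Suppose that $D\le\gamma^{1+\eps}$, and put
\[
 s\coloneqq\gamma^{-\eps}(1+D)^{-2/3}.
\]
Then
\begin{equation}\label{vac}
 h\ge\kappa\quad\text{on }\{d\le s\},\qquad\text{and}\qquad\|w\|_\infty\ls\frac1s\le\gamma^{7/10}.
\end{equation}
If $D\le\gamma^{-\eps}$, then $h\ge\kappa$ in all of $\Om$.
\end{lemma}
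\begin{proof}
For large $\gamma$ we have $\log\gamma\le1/s\le\gamma^{7/10}$. The implicit constants below do not depend on $\eps$.

\emph{Step 1: a touching point.} Fix $x_0\in\partial\Om$. Let $\Gamma$ be the boundary component containing $x_0$, and let $\sigma$ be arclength on $\Gamma$, measured from $x_0$. Define
\[
 p=1-\cos\frac{2\pi\sigma}{|\Gamma|}\quad\text{on }\Gamma,\qquad p=3\quad\text{on }\partial\Om\setminus\Gamma,
\]
and let $P\ge0$ be the harmonic extension of $p/s$. Uniformly in $x_0$, we have $\|P\|_{C^2(\Ombar)}\ls1/s$. By Hopf's lemma, $-\partial_dP\gtrsim1/s$ in a fixed neighbourhood of $\partial\Om\setminus\Gamma$.

Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=0$ on $\{d\le s/2\}$ and $\chi=1$ on $\{d\ge s\}$. Let $U\ge0$ solve $-\Delta U=\chi q$ with $U=0$ on $\partial\Om$. Since $sD^{1/2}\le\gamma^{-\eps}$, estimate \eqref{Dir} gives
\begin{equation}\label{U}
 U\ls\frac1s\ \text{ in }\Om,\qquad U\ls1\ \text{ on }\{d\le s\},\qquad U\ls\log\log\gamma\ \text{ on }\{d\le2s\log^2\gamma\}.
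\end{equation}
As $U$ is harmonic in $\{d<s/2\}$, it follows that $|\partial_\nu U|\ls1/s$.

Let $y\in\Ombar$ be a minimum point of
\[
 W\coloneqq w+P+U+\frac\varphi{\log\gamma}.
\]
The last term is bounded by Lemma~\ref{lem:steady}. By the same lemma and \eqref{pin}, $\min w\le C\log\gamma$. Hence
\begin{equation}\label{wy}
 w(y)\le\min w+\frac Cs\le\frac{C'}s .
\end{equation}
If $y$ were a boundary point, then
\[
 \partial_\nu W(y)\ge-g(y)w(y)-\frac Cs+\frac{\partial_\nu c_\infty(y)}{\log\gamma}>0,
\]
which is impossible at a minimum. So $y\in\Om$, and there
\[
 0\le\Delta W=(1-\chi)q-\Big(1-\frac1{\log\gamma}\Big)q_\infty .
\]
This shows that $d(y)\le s$ and $q(y)\ge\frac12q_\infty(y)$. Using \eqref{hup} and $W\ge W(y)$, we arrive at
\begin{equation}\label{touch}
 h(y)\gtrsim1\qquad\text{and}\qquad w-w(y)\ge P(y)-P-U-C\quad\text{in }\Om .
\end{equation}

\emph{Step 2: the lower bound spreads.} Put $f\coloneqq\exp\big(\frac12(\mu-\mu(y))\big)$, so that
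\begin{equation}\label{hf}
 h=h(y)\,f^2\,\e^{w-w(y)}\qquad\text{and}\qquad D=4\io\frac q{f^2}|\nabla f|^2 .
\end{equation}
Let $\ell\coloneqq s^{1/2}\log\gamma$. Consider a closed set $Q\subset\{d\le2s\log^2\gamma\}$ which contains $y$ and on which $P\le P(y)+C$. Suppose that in normal coordinates $Q$ is one of the following:
\begin{itemize}
 \item a rectangle of height $s$ and of length between $s$ and $3\ell$;
 \item a triangle of fixed shape and of height $s\log^2\gamma$.
\end{itemize}
By \eqref{U} and \eqref{touch}, $\e^{w(y)-w}\lap1$ on $Q$. This has two consequences.

First, \eqref{hup} and \eqref{hf} give $q/f^2\gap q_\infty\gap s^{-2}$ on $Q$, and hence $\int_Q|\nabla f|^2\lap s^2D$. Second, $f=(h/h(y))^{1/2}\e^{(w(y)-w)/2}$ has a $C^{1/4}(Q)$-norm bounded by a fixed power of $\gamma$, because of \eqref{abs}. Lemma~\ref{lem:BW} therefore yields
\[
 \osc_Qf\lap\Big(\frac\ell s\Big)^{1/2}sD^{1/2}+\frac1\gamma\lap s^{3/4}D^{1/2}+\frac1\gamma\ls\gamma^{-3\eps/4}.
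\]
Since $f(y)=1$, we get $f\ge\frac12$ on $Q$ for large $\gamma$. With \eqref{touch} and \eqref{hf} we conclude that
\begin{equation}\label{spread}
 h\gtrsim\e^{P(y)-P-U}\quad\text{on }Q .
\end{equation}
As $h\ls\gamma^3$, this implies in particular that
\begin{equation}\label{drop}
 P(y)-P\le C\log\gamma\quad\text{on }Q .
\end{equation}

\emph{Step 3: the touching point is close to $x_0$.} Suppose that $\pi(y)\notin\Gamma$. Let $Q$ be a triangle with vertex $y$ and height $s\log^2\gamma$ which opens in the direction of increasing $d$. If its opening angle is a small constant, then $P\le P(y)$ on $Q$, and $P(y)-P\gtrsim\log^2\gamma$ on its base. This contradicts \eqref{drop}.

So $\pi(y)\in\Gamma$. Follow the shorter arc of $\Gamma$ from $\pi(y)$ towards $x_0$, and stop after length $\ell$ or on reaching $x_0$. Let $J$ be this arc, prolonged by $s$ at both ends, and let $Q=\{\pi\in J,\ d\le s\}$. The function $p$ decreases along the arc, and $|P-(p\circ\pi)/s|\ls1$ on $\{d\le s\}$. Hence $P\le P(y)+C$ on $Q$, and Step 2 applies.

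If the arc has length $\ell$, then $p$ drops along it by at least a fixed multiple of $\ell^2=s\log^2\gamma$. This again contradicts \eqref{drop}. So $Q$ contains the segment $\{\pi=x_0,\ d\le s\}$. On this segment $P+U\ls1$, while $P(y)\ge0$. Thus $h\gtrsim1$ there by \eqref{spread}. As $x_0$ was arbitrary, the first claim in \eqref{vac} follows.

\emph{Step 4: the bound for $w$.} Evaluating \eqref{hf} at $x_0\in Q$ gives $w(x_0)\le w(y)+C\log\gamma$. By \eqref{wy}, $\max_{\partial\Om}w\le\min w+C/s$. Since $c$ is subharmonic and $\osc c_\infty\ls\log\gamma$, we get $\osc c\ls1/s$. Now \eqref{pin} and Lemma~\ref{lem:steady} yield $\|w\|_\infty\ls1/s$.

\emph{Step 5: small dissipation.} Let $D\le\gamma^{-\eps}$. We repeat Step 1 with $P=U=\chi=0$ and find a point $y$ with $h(y)\gtrsim1$ and $w\ge w(y)-C$ in $\Om$. As in Step 2, $q/f^2\gap1$ in $\Om$, so that $\io|\nabla f|^2\lap\gamma^{-\eps}$. Lemma~\ref{lem:BW} with $Q=\Om$ gives $f\ge\frac12$, and \eqref{hf} gives $h\gtrsim1$ in $\Om$.
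\end{proof}

\subsection{The dissipation controls the distance to equilibrium}

Once vacuum is excluded, the layer screens perturbations. This allows us to estimate $h-1$ with a weight slightly more singular than $q_\infty$. For $\theta\in(0,\frac18]$ let
\[
 \cN\coloneqq\io\rho^{-2-2\theta}(h-1)^2 .
\]

\begin{lemma}\label{lem:N}
There is $\theta=\theta(\Om,g,m)\in(0,\frac18]$ such that for every $\eps\in(0,\frac1{100}]$ and all large $\gamma$,
\[
 D\le\gamma^{1+\eps}\qquad\text{implies}\qquad\cN\ls\gamma^{3\eps}D .
\]
\end{lemma}
\begin{proof}
Let $s$ be as in Lemma~\ref{lem:vac}. By \eqref{vac}, $c\asymp\gamma$, and so $q\asymp\rho^{-2}h$. If $D\le\gamma^{-\eps}$, let $\xi\equiv1$. Otherwise choose $0\le\xi\le1$ with $\xi=1$ on $\{d\le s/2\}$, $\xi=0$ on $\{d\ge s\}$ and $|\nabla\xi|\ls1/s$. In both cases $h\ge\kappa$ on the support of $\xi$. With $\omega=\xi^2\rho^{-2\theta}$ put
\[
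 X=\io\omega\frac{|\nabla h|^2}h,\qquad Z=\io\omega q_\infty(h-1)^2,\qquad T=\io|\nabla\xi|^2\rho^{-2\theta}(h-1)^2 .
\]
Since $\nabla w=\nabla h/h-\nabla\mu$ and $\omega h\ls q$, we have
\begin{equation}\label{gradw}
 \io\omega h|\nabla\mu|^2\ls D\qquad\text{and}\qquad\io\omega|\nabla w|^2\ls X+D .
\end{equation}
We test $\Delta w=q_\infty(h-1)+nw$ with $\omega(h-1)$ and obtain
\begin{equation}\label{test}
 X+Z=\io\omega\nabla h\cdot\nabla\mu-\io(h-1)\nabla\omega\cdot\nabla w-\io\omega nw(h-1)-\ib\omega gw(h-1).
\end{equation}
By \eqref{gradw}, the first two terms on the right are at most
\[
 C_1X^{1/2}D^{1/2}+C_1\big(\theta Z^{1/2}+T^{1/2}\big)(X+D)^{1/2}.
\]
Here $C_1$ depends on $\kappa$, but not on $\theta$ or $\eps$. We fix $\theta\in(0,\frac18]$ with $C_1\theta\le\frac14$.

For the last two terms let $M=\min\{\|w\|_\infty,\|w\|_{W^{1,2}(\Om)}\}$. The $L^2$-norm of $w$ on each level curve of $d$ near $\partial\Om$ is $\ls M$, and so $\io\rho^{-2-2\theta}w^2\ls\gamma^{1+2\theta}M^2$. Using $n\ls\gamma^{-1}q_\infty(1+|h-1|)$ and \eqref{vac}, we find
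\[
 \io\omega n|w||h-1|\ls\gamma^{-3/10}Z+\gamma^{\theta-1/2}MZ^{1/2}.
\]
On the strip $\{d\le1/\gamma\}$ we have $h\lap1$. The trace inequality on this strip gives $\gamma^{1+2\theta}\ib(h-1)^2\lap X+Z$. Hence
\[
 \ib\omega g|w||h-1|\lap\gamma^{\theta-1/2}M(X+Z)^{1/2}.
\]
Since $\theta\le\frac18$, these estimates turn \eqref{test} into
\begin{equation}\label{XZ}
 X+Z\ls D+T+\gamma^{-1/2}M^2 .
\end{equation}

\emph{The case $D>\gamma^{-\eps}$.} By \eqref{far},
\[
 T+\int_{\{d\ge s/2\}}\rho^{-2-2\theta}(h-1)^2\ls D+s^{-1-2\theta}\ls\gamma^{2\eps}(1+D).
\]
By \eqref{vac} and $D\le\gamma^{1+\eps}$,
\[
 \gamma^{-1/2}M^2\ls\gamma^{2\eps-1/2}(1+D)^{4/3}\ls\gamma^{2\eps}(1+D).
\]
So \eqref{XZ} yields $\cN\ls\gamma^{2\eps}(1+D)\ls\gamma^{3\eps}D$.

\emph{The case $D\le\gamma^{-\eps}$.} Now $T=0$ and $Z\asymp\cN$, and \eqref{gradw} gives $\|\nabla w\|_2^2\ls X+D$. To control the mean value $\bar w$ of $w$, we subtract the identities \eqref{pin} for $c$ and $c_\infty$. As the masses agree,
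\[
 \Big|\ib gw+\io nw\Big|=\Big|\io(n-n_\infty)\varphi\Big|\ls\frac{\log\gamma}\gamma\io\rho^{-2}|h-1|\ls Z^{1/2}.
\]
By \eqref{abs}, $\|n\|_{p/(p-1)}\ls\gamma^{2/p}$ for every $p<\infty$. The Sobolev inequality therefore gives $\ib g|w-\bar w|+\io n|w-\bar w|\lap\|\nabla w\|_2$. It follows that $M^2\lap X+Z+D$. The last term of \eqref{XZ} can thus be absorbed, and $\cN\ls D$.
\end{proof}

\subsection{The remainder}

The first of the following two bounds is useful when $D$ is large. In the second, the extra weight $\rho^{-2\theta}$ in $\cN$ produces the small factor on which the theorem rests.

\begin{lemma}\label{lem:R}
We always have $\cR\lap\gamma+D/\gamma$. If $D\le\gamma^2$, then also $\cR\lap\gamma^{-2\theta}\cN$.
\end{lemma}
\begin{proof}
Let $\hat q\coloneqq q+q_\infty$, so that $n+n_\infty\lap\hat q/\gamma$. By \eqref{Irho} and \eqref{Iq},
\[
 B\coloneqq\gamma^{-1}\|I\hat q\|_\infty\lap1+\frac{D^{1/2}}\gamma,
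\]
and $|\nabla c|+|\nabla w|\ls\gamma B$ by Lemma~\ref{lem:c}. We have
\[
 \eta(n)-\eta(n_\infty)=(n-n_\infty)\varphi+n_\infty(hz-h+1),\qquad0\le hz-h+1\le(1+z_+)|h-1| ,
\]
as well as $hz^2\le(h-1)^2$. Since $|\varphi|+z_+\ls\log\gamma$, it follows that
\begin{equation}\label{elem}
 |\eta(n)-\eta(n_\infty)|\lap|n-n_\infty|,\qquad qz^2\ls q_\infty(h-1)^2,\qquad qz^2\lap\hat q .
\end{equation}
Moreover $\cR\lap\gamma^{-2}\io q|F|^2$, because $c\gap\gamma$.

The functions $n$ and $n_\infty$ have mass $m$ and are $\lap\gamma$. So \eqref{GR} gives $|Y|\lap1$, and then $|\nabla Y|\lap I(n+n_\infty)\lap B$. Hence $|F|\lap\gamma B(1+|z|)$, and
\[
 \cR\lap B^2\io\hat q\ls\gamma B^2\lap\gamma+\frac D\gamma .
\]

Now let $D\le\gamma^2$, so that $B\lap1$. We claim that if $V\in\{n,n_\infty\}$ and $(-\Delta+V)u=f$ with $\partial_\nu u+gu=0$, then
\begin{equation}\label{schur}
 \io\hat q\,\big(u^2+|\nabla u|^2\big)\lap\gamma^{2-2\theta}\io\rho^{2-2\theta}f^2 .
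\end{equation}
Indeed, the Cauchy--Schwarz inequality gives $(If)^2\le I(\rho^{2\theta-2})\,I(\rho^{2-2\theta}f^2)$. By \eqref{Irho} and Fubini's theorem,
\[
 \io\hat q\,(If)^2\lap\gamma^{1-2\theta}\|I\hat q\|_\infty\io\rho^{2-2\theta}f^2 .
\]
In the same way,
\[
 \io\hat q\,\big(I(Vu)\big)^2\lap\gamma^{-2}\|I\hat q\|_\infty^2\io\hat q\,u^2\lap\io\hat q\,u^2 .
\]
Thus \eqref{schur} follows from \eqref{GR}.

We apply \eqref{schur} to $u=w$ and to $u=\gamma Y$. By \eqref{weq} and \eqref{elem}, in both cases $|f|\lap\rho^{-2}|h-1|$. Therefore
\[
 \io\hat q\,\big(|\nabla w|^2+\gamma^2Y^2+\gamma^2|\nabla Y|^2\big)\lap\gamma^{2-2\theta}\cN .
\]
By \eqref{elem} and Lemma~\ref{lem:steady}, we also have
\[
 \io qz^2|\nabla c_\infty|^2\lap\io\rho^{-4}(h-1)^2\le\gamma^{2-2\theta}\cN .
\]
Since $|F|\lap|z||\nabla c_\infty|+(1+|z|)|\nabla w|+\gamma|Y|+\gamma|\nabla Y|$ and $q(1+z^2)\lap\hat q$, we obtain $\io q|F|^2\lap\gamma^{2-2\theta}\cN$. This is the second assertion.
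\end{proof}

\section{Large time behaviour. Proof of Theorem~\ref{th:main}}\label{sec:proof}

The estimates of the preceding section cover all values of $D$. Hence $\Phi$ decreases along every solution from time $t=2$ on.

\begin{lemma}\label{lem:lyap}
There is $\gamma_1=\gamma_1(\Om,g,m)$ such that for each $\gamma\ge\gamma_1$ there is $C_\gamma>0$ with the following property. Every solution of \eqref{sys} with mass $m$ satisfies
\[
 \frac{\mathrm d}{\mathrm dt}\Phi\le-\frac12D\qquad\text{and}\qquad\|n-n_\infty\|_2^2\le C_\gamma D\qquad\text{for all }t\ge2 .
\]
\end{lemma}
\begin{proof}
Take $\theta$ from Lemma~\ref{lem:N}, and let $\eps=\min\{\frac\theta2,\frac1{100}\}$. At times when $D>\gamma^{1+\eps}$, Lemma~\ref{lem:R} gives $\cR\lap\gamma^{-\eps}D$. At all other times, Lemmata~\ref{lem:N} and~\ref{lem:R} give
\[
 \cR\lap\gamma^{3\eps-2\theta}D\le\gamma^{-\eps}D .
\]
So $\cR\le\frac14D$ for large $\gamma$, and the first inequality follows from \eqref{dPhi}. The second follows from Lemma~\ref{lem:N} if $D\le\gamma^{1+\eps}$, and from \eqref{abs} otherwise.
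\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\gamma\ge\gamma_1$. Constants may now depend on $\gamma$ and $n_0$. Since $n$ and $c$ are bounded, so is $\Phi$, and Lemma~\ref{lem:lyap} yields $\int_2^\infty\|n-n_\infty\|_2^2\,\mathrm dt<\infty$. As $n$ is uniformly H\"older continuous on $\Ombar\times[1,\infty)$, it follows that $n(\cdot,t)\to n_\infty$ uniformly. Consequently $\Phi[n(\cdot,t)]$ decreases to $\Phi[n_\infty]$.

For the rate, note that $\Psi[n_\infty]$ is constant by Lemma~\ref{lem:Phi}. On densities $\tilde n$ with $\frac12\min n_\infty\le\tilde n\le2\max n_\infty$, the map $\tilde n\mapsto\Psi[\tilde n]$ is Lipschitz continuous in $L^2(\Om)$, by the energy estimates for $c$ and $Y$. Since $\io(n-n_\infty)=0$, we obtain for large $t$
\[
 \Phi[n]-\Phi[n_\infty]=\int_0^1\io\big(\Psi[n_\infty+r(n-n_\infty)]-\Psi[n_\infty]\big)(n-n_\infty)\,\mathrm dx\,\mathrm dr\le C\|n-n_\infty\|_2^2\le CD .
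\]
By Lemma~\ref{lem:lyap}, the nonnegative quantity $\Phi[n]-\Phi[n_\infty]$ decays exponentially, and so does $\int_t^\infty\|n-n_\infty\|_2^2$. Interpolation with the uniform H\"older bound gives exponential decay of $\|n(\cdot,t)-n_\infty\|_{C^{\beta''}(\Ombar)}$ for some $\beta''\in(0,\beta)$. The Schauder estimate for \eqref{weq} transfers this decay to $\|c(\cdot,t)-c_\infty\|_{C^2(\Ombar)}$.
\end{proof}

\appendix
\section{A logarithmic interpolation inequality}\label{sec:app}

In Lemma~\ref{lem:vac} we used the following form of the inequality of Brezis and Wainger \cite{BW}. We include its short proof in order to show the dependence on the set.

\begin{lemma}\label{lem:BW}
Let $A>0$ and $\gamma\ge2$. Suppose that $f\in W^{1,2}(Q)$ has $C^{1/4}(Q)$-seminorm at most $\gamma^A$.
\begin{enumerate}
 \item[(i)] If $Q=rQ_0$ with $r\in(0,1]$ and a bounded Lipschitz domain $Q_0\subset\mathbb R^2$, then
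 \[
  \osc_Qf\le C(A,Q_0)\big(\log^{1/2}\gamma\,\|\nabla f\|_{L^2(Q)}+\gamma^{-2}\big).
 \]
 \item[(ii)] If $Q$ is a rectangle with sides $r\le1$ and $L\in[r,\gamma r]$, then
 \[
  \osc_Qf\le C(A)\big((L/r)^{1/2}\log^{1/2}\gamma\,\|\nabla f\|_{L^2(Q)}+\gamma^{-1}\big).
 \]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we may take $r=1$, since rescaling preserves the Dirichlet integral and does not increase the H\"older seminorm. Subtract the mean value from $f$. Extend the result by reflection to a function supported in a fixed ball, with comparable $W^{1,2}$- and $C^{1/4}$-norms. For $x\in Q_0$, the means of this function over the circles $\partial B(x,\delta)$ and $\partial B(x,R)$ differ by at most $C\log^{1/2}(R/\delta)\|\nabla f\|_{L^2(Q_0)}$. For a large fixed $R$ the second mean vanishes. For $\delta=\gamma^{-4A-8}$ the first differs from the value at $x$ by at most $C\gamma^{-2}$.

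For (ii), cover $Q$ by a chain of at most $2L/r$ squares of side $r$ with bounded overlap. Apply (i) to each square and sum, using the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
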